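# Artin twists of Drinfeld modules by a single conjugation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye proved that the twist of the motive of a Drinfeld module by an Artin representation is the motive of a uniformizable abelian Anderson module, whose Goss $L$-series is the norm of the twisted $L$-series. We prove this in about a page, by conjugating the Drinfeld module with one matrix supplied by Hilbert's Theorem 90. We also reprove Ye's applications. Transcendence of the twisted value at $0$ follows from the class formula by an elementary argument that needs no algebraic independence theorem. This argument works over every finite separable extension of $\mathbb F_q(\theta)$.

## 1. Introduction

### Setting

Let $k=\mathbb F_q$ have characteristic $p$. Let $A$ be the ring of functions regular outside a closed point $\infty$ on a smooth projective geometrically connected curve over $k$. Let $K$ be its fraction field, and define $K_\infty$ and $\bar K\subset\mathbb C_\infty$ as usual. A second copy $\mathbf A$ of $A$ serves as the ring of operators. The *polynomial case* is $\mathbf A=k[t]$, $A=k[\theta]$.

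Fix a finite extension $E\subset\bar K$ of $K$, with ring of integers $\mathcal O_E$, separable closure $E^s$ and Galois group $G=\operatorname{Gal}(E^s/E)$. For a matrix $X$, let $X^{(i)}$ be obtained by raising its entries to the power $q^i$. The variable $\tau$ satisfies $\tau X=X^{(1)}\tau$.

The motive $M(\mathcal E)$ of an Anderson module $\mathcal E:\mathbf A\to \operatorname{Mat}_N(E)[\tau]$ is the left $E[\tau]$-module $E[\tau]^{1\times N}$, on which $a\in\mathbf A$ acts by right multiplication by $\mathcal E_a$. The module $\mathcal E$ is *abelian* if $M(\mathcal E)$ is finite projective over $\mathbf A\otimes_kE$, and its rank is then the rank of $M(\mathcal E)$. It is *uniformizable* if $\exp_{\mathcal E}$ is surjective on $\mathbb C_\infty^N$.

Fix a Drinfeld $\mathbf A$-module $\varphi$ of rank $r$ over $E$ and an Artin representation $\rho:G\to \operatorname{GL}_n(\bar k)$, with $n\ge1$. Let $F$ be the field generated over $k$ by the entries of $\rho$, and put $d=[F:k]$ and $N=nd$. Ye's twisted motive is
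$$
M(\varphi,\rho)=D\otimes_E M(\varphi),\qquad D=(E^s\otimes_kF^n)^G .
$$
Here $\tau$ acts on $D$ through $E^s$, and diagonally on the tensor product.

A $k$-basis of $F$ identifies $F^n$ with $k^N$ and turns $\rho$ into a representation $\tilde\rho:G\to\operatorname{GL}_N(k)$. Let $\tilde\rho^\vee$ be its inverse transpose. Writing coordinates as rows, we have
$$
D=\{x\in (E^s)^{1\times N}:\ g(x)=x\,\tilde\rho^\vee(g)\ \text{ for all }g\in G\}.
$$
This is the space $\operatorname{Sol}_E(\rho)$ of [Y1], whose $d$ systems of equations express $G$-invariance in the $d$ factors of $E^s\otimes_kF\cong (E^s)^d$. A *fundamental solution* is an element $u\in D$ whose entries are linearly independent over $k$.

Let $\wp$ be a prime of $\mathcal O_E$ above $\mathfrak p\subset A$, with residue field $\kappa_\wp$ and norm $\mathrm n\wp$. Choose a prime $\mathfrak l\ne\mathfrak p$ of $A$ and a $K$-embedding $\bar K\to\overline{K_{\mathfrak l}}$. Write $V_{\mathfrak l}$ for the rational Tate module and $\operatorname{Frob}_\wp$ for arithmetic Frobenius. Put
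$$
\begin{aligned}
Q_\wp(\mathcal E,X)&=\det\big(1-X\operatorname{Frob}_\wp\mid (V_{\mathfrak l}(\mathcal E)^\vee)^{I_\wp}\big),\\
Q_\wp(\rho,X)&=\det\big(1-X\operatorname{Frob}_\wp\mid (V_{\mathfrak l}(\varphi)^\vee\otimes\rho)^{I_\wp}\big).
\end{aligned}
$$
Throughout, $S$ is any finite set of primes containing those where $\varphi$ has bad reduction or $\rho$ ramifies. The $L$-series are
$$
L_S(\mathcal E^\vee,s)=\prod_{\wp\notin S}Q_\wp(\mathcal E,\mathrm n\wp^{-s})^{-1},\qquad
L_S(\varphi^\vee,\rho,s)=\prod_{\wp\notin S}Q_\wp(\rho,\mathrm n\wp^{-s})^{-1}.
$$

### Results

**Theorem 1.** *There is an Anderson module $\mathcal E=\mathcal E(\varphi,\rho)$ over $E$ with the following properties.*

**(a)** *It is abelian of dimension $N$ and rank $rN$, and $M(\mathcal E)\cong M(\varphi,\rho)$ over $E$.*

**(b)** *It is uniformizable.*

**(c)** *For every $\wp$ we have $Q_\wp(\mathcal E,X)=\prod_{i=0}^{d-1}Q_\wp(\rho^{(i)},X)$. Hence*
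$$
L_S(\mathcal E^\vee,s)=\prod_{i=0}^{d-1}L_S(\varphi^\vee,\rho^{(i)},s).
$$
*In the polynomial case, this equals $\operatorname{Norm}_{FK_\infty/K_\infty}L_S(\varphi^\vee,\rho,s)$.*

**(d)** *Fundamental solutions $u$ exist, and for each of them $u,u^{(1)},\dots,u^{(N-1)}$ is an $E$-basis of $D$. Let $\Phi$ be the matrix of $\tau$ in this basis, and let $\Psi=(\Phi^{\mathsf T})^{-1}$. In the polynomial case, if $\varphi_t=\theta+a_1\tau+\dots+a_r\tau^r$, then $\mathcal E$ has the model*
$$
\mathcal E_t=\theta I_N+\sum_{i=1}^r a_i\,\Psi\Psi^{(1)}\cdots\Psi^{(i-1)}\tau^i .
$$

The identities in (c) hold factor by factor. They therefore hold as Dirichlet series and wherever the products converge, which includes all integers $s\ge0$.

**Theorem 2.** *Assume the polynomial case.*

**(a)** *The module $\mathcal E$ has models over $\mathcal O_E$, and for each of them*
$$
\operatorname{Norm}_{FK_\infty/K_\infty}L_S(\varphi^\vee,\rho,0)\in K^\times\cdot \operatorname{Reg}(\mathcal E/\mathcal O_E)\,h(\mathcal E/\mathcal O_E).
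$$

**(b)** *Let $\varphi$ have coefficients in $\mathcal O_E$, and let $E'/E$ be Galois of degree prime to $p$. Then*
$$
\operatorname{Reg}(\varphi/\mathcal O_{E'})\in K^\times\cdot\prod_{[\rho]}\operatorname{Reg}(\mathcal E(\varphi,\rho)/\mathcal O_E)^{\dim\rho}.
$$
*The product runs over Frobenius orbits of irreducible $\bar k$-representations of $\operatorname{Gal}(E'/E)$, each written over its field of character values.*

**(c)** *If $E/K$ is separable, then $L_S(\varphi^\vee,\rho,0)$ is transcendental over $K$. So is the full Euler product $L(\varphi^\vee,\rho,0)$ whenever it is defined, that is, whenever no $Q_\wp(\rho,1)$ vanishes.*

### Previous work and what is new

Theorem 1, with the Euler factors compared outside a finite set, is due to Ye [Y1]. So is Theorem 2, with $E=K$ in (c). Together the two theorems contain all seven main results listed in the introduction of [Y1].

Transcendence was known earlier for Dirichlet characters [CEP] and for trivial $\rho$ (see [GN]). Fang [F2] proved a related equivariant class formula, which we do not use. The sequel [Y2] builds on [Y1] to treat all integers $s\ge0$ over $K$, and conjectures transcendence over every finite extension $E$. To my knowledge, the proofs in [Y1] are the only previous proofs of its theorems. We simplify them in three places.

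1. **The main theorem.** Ye writes $\tau$ on the twisted motive as an $rN\times rN$ matrix, checks freeness over $E[\tau]$, and invokes the equivalence between motives and modules. The $L$-series is then computed using $\mathfrak l$-adic realizations of motives and Gazda's theory of integral models. A conjugation formula for $\mathcal E$ appears in [Y1] as a consequence of this construction. We take that formula as the definition, following the classical method of twisting algebraic groups (see [MRS]). None of the steps just listed is then needed, and neither is a reduction to $k[t]$.

2. **The local factors.** The comparison with the factors of the class formula is sketched in [Y1] using motives over finite fields. We prove it by comparing valuations (Lemma 3).

3. **Transcendence.** Ye uses the algebraic independence theorem of Chang and Papanikolas [CP]. That theorem rests on the Anderson–Brownawell–Papanikolas (ABP) criterion, Papanikolas's Tannakian theory and Pink's open image theorem. We use only the ABP criterion, and the appendix proves the form we need. The argument also gives the case $s=0$, $E/K$ separable, of [Y2, Conjecture 1.3].

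### Facts that we quote

Theorem 1 uses Hilbert's Theorem 90 for $\operatorname{GL}_N$, the Moore determinant [Go, §1.3], and the following textbook facts ([Go, Chapters 4–5], [Ge]).

**(F1)** The module $\varphi$ is abelian of rank $r$ and uniformizable. At a prime $\wp$ of good reduction, $V_{\mathfrak l}(\varphi)$ is unramified. The characteristic polynomial of $\operatorname{Frob}_\wp$ on it lies in $A[X]$, is independent of $\mathfrak l\neq\mathfrak p$, and has all its roots of absolute value $(\#\kappa_\wp)^{1/r}$.

Theorem 2 also uses the class formula, as [Y1] does. For a finite $k[t]$-module $M$, let $[M]\in A$ be the characteristic polynomial of $t$ on $M$, evaluated at $\theta$. It is monic of degree $\dim_kM$, and $v_{\mathfrak l}([M])$ is the length of the $\mathfrak l$-primary part of $M$.

**(F2)** (Taelman [Ta]; Fang [F1, Theorem 1.10].) Let $\mathcal E_t\in\operatorname{Mat}_N(\mathcal O_E)[\tau]$ have constant term $\theta I_N$, and put $E_\infty=E\otimes_KK_\infty$. Then $\exp_{\mathcal E}^{-1}(\mathcal O_E^N)$ is an $A$-lattice in $E_\infty^N$, and
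$$
\prod_\wp\frac{[\kappa_\wp^N]}{[\mathcal E(\kappa_\wp)]}=\operatorname{Reg}(\mathcal E/\mathcal O_E)\,h(\mathcal E/\mathcal O_E).
$$
Here $t$ acts on $\kappa_\wp^N$ as $\theta$. The regulator is the determinant, normalized to be monic, of a basis of this lattice with respect to an $A$-basis of $\mathcal O_E^N$. The factor $h\in A\setminus\{0\}$ is the monic generator of the Fitting ideal of Taelman's class module.

## 2. Proof of Theorem 1

By Hilbert 90 there is $B\in\operatorname{GL}_N(E^s)$ such that
$$
g(B)=B\,\tilde\rho^\vee(g)\qquad(g\in G).\tag{1}
$$
A row $x$ lies in $D$ exactly when $xB^{-1}$ is $G$-invariant. Thus the rows of any invertible solution of (1) form an $E$-basis of $D$. This applies to every $B^{(i)}$, because $\tilde\rho^\vee$ has entries in $k$.

Regard $\varphi_a$ as a diagonal matrix, and define
$$
\boxed{\ \mathcal E_a=B\,\varphi_a\,B^{-1}\qquad(a\in\mathbf A).\ }\tag{2}
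$$
Matrices over $k$ commute with $\varphi_a$, so (1) gives $g(\mathcal E_a)=\mathcal E_a$. The constant term of $\mathcal E_a$ is the scalar $a$. Hence $\mathcal E$ is an Anderson module of dimension $N$ over $E$. Another choice of $B$ conjugates it by an element of $\operatorname{GL}_N(E)$.

**(a)** Recall that $M(\varphi)=E[\tau]$. Consider the two injections
$$
\begin{aligned}
M(\mathcal E)&\longrightarrow E^s[\tau]^{1\times N},& m&\longmapsto mB,\\
D\otimes_EM(\varphi)&\longrightarrow E^s[\tau]^{1\times N},& x\otimes f&\longmapsto xf .
\end{aligned}
$$
Both are left $E[\tau]$-linear, and both carry the action of $a\in\mathbf A$ to right multiplication by $\varphi_a$. The second has image $\bigoplus_iD\tau^i$. So does the first, since it sends $\sum m_i\tau^i$ to $\sum m_iB^{(i)}\tau^i$. Therefore $M(\mathcal E)\cong M(\varphi,\rho)$. As an $\mathbf A\otimes_kE$-module this is $M(\varphi)^N$, which is projective of rank $rN$.

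Property (a) determines $\mathcal E$ up to isomorphism, because an isomorphism of motives is right multiplication by a matrix in $\operatorname{GL}_N(E[\tau])$ that intertwines the two modules.

**(b)** By (2), $\exp_{\mathcal E}=B\exp_\varphi B^{-1}$, which is surjective.

**(c)** The map $x\mapsto Bx$ is an isomorphism of $\mathbf A$-modules $\varphi(E^s)^N\to\mathcal E(E^s)$, and $g(Bx)=B\,\tilde\rho^\vee(g)\,g(x)$. Hence $\mathcal E(E^s)\cong\varphi(E^s)\otimes_k\tilde\rho^\vee$ as $\mathbf A[G]$-modules. Taking Tate modules and duals gives
$$
V_{\mathfrak l}(\mathcal E)^\vee\cong V_{\mathfrak l}(\varphi)^\vee\otimes_k\tilde\rho.\tag{3}
$$
The decomposition $\bar k\otimes_kF\cong\bar k^d$ gives $\bar k\otimes_k\tilde\rho\cong\bigoplus_{i=0}^{d-1}\rho^{(i)}$. Inertia invariants commute with direct sums and with extension of scalars. This proves the identity of Euler polynomials at every $\wp$.

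For $\wp\notin S$, let $C_\wp\in\operatorname{GL}_r(K)$ be the companion matrix of the characteristic polynomial of $\operatorname{Frob}_\wp$ on $V_{\mathfrak l}(\varphi)^\vee$. Then
$$
\begin{aligned}
Q_\wp(\rho,X)&=\det\big(1-X\,C_\wp\otimes\rho(\operatorname{Frob}_\wp)\big),\\
Q_\wp(\mathcal E,X)&=\det\big(1-X\,C_\wp\otimes\tilde\rho(\operatorname{Frob}_\wp)\big).
\end{aligned}\tag{4}
$$
By (F1), the eigenvalues of these tensor products have absolute value $(\#\kappa_\wp)^{-1/r}$. So the Euler products converge for $s\ge0$.

In the polynomial case, $\operatorname{Gal}(FK_\infty/K_\infty)=\operatorname{Gal}(F/k)$. Its $d$ elements act continuously, and by (4) they send $Q_\wp(\rho,X)$ to the $d$ polynomials $Q_\wp(\rho^{(i)},X)$. This proves the norm formula.

**(d)** Since $B$ is invertible, no nonzero linear form with coefficients in $k$ vanishes on all of $D$. There are finitely many such forms and $E$ is infinite, so some $u\in D$ is killed by none of them. This $u$ is a fundamental solution.

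For any fundamental solution $u$, the Moore matrix with rows $u,u^{(1)},\dots,u^{(N-1)}$ is invertible and satisfies (1). Take it as $B$. Then $B^{(1)}=\Phi^{\mathsf T}B$, so $\Psi=B(B^{(1)})^{-1}$. By (2), the coefficient of $\tau^i$ in $\mathcal E_t$ is
$$
a_i\,B(B^{(i)})^{-1}=a_i\,\Psi\Psi^{(1)}\cdots\Psi^{(i-1)}.\qquad\blacksquare
$$

## 3. The regulator formulas

From now on we are in the polynomial case. Replacing $B$ by $b^{-1}B$, with $0\ne b\in A$, multiplies the coefficient of $\tau^i$ in $\mathcal E_t$ by $b^{q^i-1}$. A suitable $b$ therefore gives a model over $\mathcal O_E$.

**Lemma 3.** *For any model $\mathcal E$ over $\mathcal O_E$ and all but finitely many $\wp$,*
$$
Q_\wp(\mathcal E,1)=[\mathcal E(\kappa_\wp)]\big/[\kappa_\wp^N].
$$

*Proof.* Write $\mathcal E_t=Z\varphi_tZ^{-1}$ with $Z\in\operatorname{GL}_N(E^s[\tau])$. Consider only those $\wp\notin S$ above which $a_r^{-1}$ and all coefficients of $Z$, $Z^{-1}$ and $\varphi_t$ are integral.

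Both sides lie in $K$ and are $1$-units at $\infty$. For the left side this follows from (4), which also shows that it is independent of $\mathfrak l$. The right side is a quotient of monic polynomials of equal degree.

Let $\mathfrak l\neq\mathfrak p$. The polynomials $\varphi_{\mathfrak l^j}(x)$ keep their degree and stay separable modulo $\wp$. So reduction modulo a prime above $\wp$ is bijective on the $\mathfrak l$-power torsion of $\varphi$, and hence on that of $\mathcal E$. Thus $\mathcal E(\bar\kappa_\wp)[\mathfrak l^\infty]\cong V_{\mathfrak l}(\mathcal E)/T$, where $T=T_{\mathfrak l}(\mathcal E)$. Taking fixed points of $\pi=\operatorname{Frob}_\wp\in\operatorname{GL}(T)$ gives
$$
\mathcal E(\kappa_\wp)[\mathfrak l^\infty]\cong(\pi-1)^{-1}T/T .
$$
This module has length
$$
v_{\mathfrak l}(\det(\pi-1))=v_{\mathfrak l}(\det(1-\pi^{-1}))=v_{\mathfrak l}(Q_\wp(\mathcal E,1)).
$$
Since $[\kappa_\wp^N]$ is a power of $\mathfrak p$, the two sides have the same valuation at every $\mathfrak l\ne\mathfrak p$. Their quotient is therefore a constant times a power of $\mathfrak p$. It is also a $1$-unit, so it equals $1$. $\blacksquare$

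**Proof of Theorem 2(a).** By Theorem 1(c), the norm is $L_S(\mathcal E^\vee,0)$. By Lemma 3, this differs from the product in (F2) by finitely many factors, all in $K^\times$. $\blacksquare$

**Proof of Theorem 2(b).** Let $S$ also contain the primes ramified in $E'$, and let $S'$ be the set of primes of $E'$ above $S$. Suppose $\wp\notin S$ has $j$ primes above it, each of residue degree $f$. Then $\operatorname{Frob}_\wp$ acts on the regular representation by $j$ cycles of length $f$, so
$$
Q_\wp(\mathrm{reg},1)=\det(1-C_\wp^f)^j.
$$
This is the product, at $X=1$, of the Euler polynomials of $\varphi/E'$ above $\wp$. By Maschke's theorem, $\mathrm{reg}\cong\bigoplus_{[\rho]}(\bar k\otimes\tilde\rho)^{\oplus\dim\rho}$. Hence
$$
L_{S'}(\varphi^\vee/E',0)=\prod_{[\rho]}L_S(\mathcal E(\varphi,\rho)^\vee,0)^{\dim\rho}.
$$
Apply part (a) to each factor on the right, and to the trivial representation over $E'$ on the left. $\blacksquare$

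## 4. Transcendence

The regulator is a nonzero determinant of logarithms. To prove it transcendental we do not need to know the algebraic relations among those logarithms. It is enough to know that every relation has constant term zero.

**Proposition 4.** *Let $\mathcal G_t=\theta+b_1\tau+\dots+b_r\tau^r$, where $r\geq1$, the $b_i$ are square matrices over $\bar K$, and $b_r$ is invertible. Let $z$ be a vector over $\mathbb C_\infty$ such that $\exp_{\mathcal G}(z)$ has entries in $\bar K$. If a polynomial $P$ over $\bar K$ satisfies $P(z)=0$, then $P(0)=0$.*

**Proof of Theorem 2(c), given Proposition 4.** Take an integral model of the form (2). Its top coefficient $a_rB(B^{(r)})^{-1}$ is invertible.

Use an $A$-basis of $\mathcal O_E$ to identify $\mathcal O_E^N\subset E_\infty^N$ with $A^{N'}\subset K_\infty^{N'}$, where $N'=N[E:K]$. The $q$-th power map becomes $x\mapsto Jx^{(1)}$, and $J$ is invertible because $E/K$ is separable. In these coordinates $\mathcal E$ is a module as in Proposition 4, with the same exponential map. (For $E=K$ this step is unnecessary.)

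By (F2), the regulator is a nonzero determinant $\det(z_1,\dots,z_{N'})$ with $\exp_{\mathcal E}(z_j)\in A^{N'}$. Suppose it equals $\alpha\in\bar K$. Apply Proposition 4 to the direct sum of $N'$ copies of this module, with $z=(z_1,\dots,z_{N'})$ and $P=\det-\alpha$. We get $\alpha=0$, a contradiction.

By Theorem 2(a), the norm of $L_S(\varphi^\vee,\rho,0)$ is therefore transcendental. Conjugates over $K_\infty$ of an element of $\bar K$ lie in $\bar K$, so $L_S(\varphi^\vee,\rho,0)$ is transcendental too.

The full Euler product differs from this value by finitely many algebraic factors. Their algebraicity is implicit in its definition, and follows from Tate uniformization [Dr, §7]. Indeed, over a finite extension of $E_\wp$, the representation $V_{\mathfrak l}(\varphi)$ is an extension of one with finite image by the Tate module of a Drinfeld module with good reduction. So all Frobenius eigenvalues are algebraic over $K$. $\blacksquare$

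It remains to prove Proposition 4. For $f\in\mathbb C_\infty[[t]]$ and $i\in\mathbb Z$, let $f^{(i)}$ be obtained by raising the coefficients to the power $q^i$. We use the following form of the ABP criterion [ABP, Theorem 3.1.1], proved in the appendix.

**Lemma 5.** *Let $W$ be a finitely generated $\bar K[t]$-module of entire functions such that*
$$
(t-\theta)^eW\subset W^{(-1)}\subset W
$$
*for some $e\ge 0$. Then every $w\in W$ with $w(\theta)=0$ lies in $(t-\theta)W$.*

The function $f$ below is, up to sign, Anderson's generating function [An]. Chang [Ch] applied the ABP criterion directly to monomials in the setting of multizeta values.

**Proof of Proposition 4.** Write $\exp_{\mathcal G}=\sum_{i\ge0}\epsilon_i\tau^i$ with $\epsilon_0=1$. This series converges everywhere [An, Theorem 3]. Its functional equation says that
$$
(\theta^{q^i}-\theta)\epsilon_i=\sum_{j=1}^rb_j\epsilon_{i-j}^{(j)},
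$$
where $\epsilon_i=0$ for $i<0$. Put
$$
f=\sum_{i\ge0}\frac{\epsilon_iz^{(i)}}{t-\theta^{q^i}},\qquad
\omega=\prod_{i\ge1}\Big(1-\frac t{\theta^{q^i}}\Big).
$$
Writing $t-\theta=(t-\theta^{q^i})+(\theta^{q^i}-\theta)$ in each term gives
$$
(t-\theta)f=\exp_{\mathcal G}(z)+\sum_{j=1}^rb_jf^{(j)}.\tag{5}
$$
The vector $(t-\theta)f$ takes the value $z$ at $t=\theta$. The vectors $\omega f^{(j)}$ are entire for $j\ge1$, and $\omega^{(-1)}=(1-t/\theta)\,\omega$.

Fix $e\ge\max(1,\deg P)$. Let $Y$ be the $\bar K[t]$-span of the monomials of degree at most $e$ in the entries of $f,f^{(1)},f^{(2)},\dots$. Since $b_r$ is invertible, (5) and its twists express the entries of each $f^{(j)}$ with $j\ge r$ as $\bar K[t]$-combinations of $1$ and entries of lower twists. So $Y$ is finitely generated. Equation (5) also gives the first of the inclusions
$$
(t-\theta)^eY\subset Y^{(1)}\subset Y,
$$
and the second is clear.

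The module $W=\omega^eY^{(1)}$ consists of entire functions, and $W^{(-1)}=(t-\theta)^e\omega^eY$. Hence Lemma 5 applies to $W$. By (5), the function $y=P((t-\theta)f)$ lies in $Y^{(1)}$, and $y(\theta)=P(z)=0$. Applying Lemma 5 to $\omega^ey$ gives
$$
y\in(t-\theta)Y^{(1)}\subset(t-\theta)Y .
$$
Every nonconstant monomial of $P$ also contributes to $y$ an element of $(t-\theta)Y$. Subtracting these contributions, we find $P(0)\in(t-\theta)Y$.

Suppose $P(0)\ne0$. Then $Y$ contains $1/(t-\theta)$, and hence all its twists $1/(t-\theta^{q^i})$. These have no common denominator, so they span a submodule that is not finitely generated. This is impossible, because $Y$ is Noetherian. $\blacksquare$

## Appendix. Proof of Lemma 5

We follow the argument of [ABP], with Cramer's rule in place of Siegel's lemma. By Cramer's rule we mean the following statement. A homogeneous linear system over a domain, with more unknowns than equations, has a nonzero solution whose coordinates are $0$ or, up to sign, minors of the system.

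**Setup.** The module $W$ is torsion-free, hence free. Write a basis as a column $\psi$ of length $\ell$. The two inclusions give matrices $\Theta,\Theta'$ over $\bar K[t]$ with
$$
\psi^{(-1)}=\Theta\psi,\qquad\Theta'\Theta=(t-\theta)^eI_\ell.
$$
In particular, $\Theta(x)$ is invertible for $x\ne\theta$.

If the lemma fails, there is a nonzero row $v_0$ over $\bar K$ with $v_0\psi(\theta)=0$. Scaling $\psi$ by $c\in\bar K^\times$ multiplies $\Theta$ by $c^{1/q-1}$. After scaling $\psi$ and $v_0$, we may assume that the coefficients of $\Theta$ and $v_0$ are integral over $A$. Put
$$
\theta_\nu=\theta^{q^{-\nu}},\qquad v_{\nu+1}=v_\nu^{(-1)}\,\Theta(\theta_{\nu+1})\qquad(\nu\ge0).
$$
Then $v_{\nu+1}\psi(\theta_{\nu+1})=(v_\nu\psi(\theta_\nu))^{1/q}$. By induction, $v_\nu\ne0$ and $v_\nu\psi(\theta_\nu)=0$ for all $\nu$.

**Sizes.** Adjoin the coefficients of $\Theta$ and $v_0$ to $K$, and take the perfect closure. This field has a finite number $\delta$ of $K$-embeddings $\sigma$ into $\bar K$. Let $\mathcal O$ be the integral closure of $A$ in it. With $|\theta|=q$, put $\|x\|=\max(1,\max_\sigma|\sigma x|)$. For $0\ne x\in\mathcal O$, a power of $\prod_\sigma\sigma x$ lies in $A\setminus\{0\}$, so
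$$
\|x\|^{-\delta}\le|x|\le\|x\|.\tag{6}
$$
Extend $\|\cdot\|$ to polynomials and matrices by taking the maximum over coefficients. The constants $c_1,\dots,c_4\ge1$ below depend only on $\Theta$ and $v_0$.

The numbers $\|\Theta(\theta_\nu)\|$ are bounded, and $\|v_{\nu+1}\|\le\|v_\nu\|^{1/q}\|\Theta(\theta_{\nu+1})\|$. Hence $\|v_\nu\|\le c_1$ for all $\nu$.

**An auxiliary function.** Given $m\ge1$, we seek a row $\beta\in\mathcal O[t]^{1\times\ell}$ of degree at most $(\ell-1)m$ and scalars $x_\nu\in\mathcal O$ with
$$
\beta(\theta_\nu)=x_\nu v_\nu\qquad(0\le\nu<\ell m).
$$
These are $\ell^2m$ equations in $\ell^2m+\ell$ unknowns. The $\ell$ equations of index $\nu$ have coefficients of size at most $c_1q^{\ell m/q^\nu}$. Since $\sum_\nu q^{-\nu}$ converges, all minors have size at most $c_2^m$.

Cramer's rule gives a nonzero solution with $\|\beta\|\le c_2^m$. We have $\beta\ne0$, because every $v_\nu$ is nonzero. Thus $H=\beta\psi$ is a nonzero entire function vanishing at $\theta_0,\dots,\theta_{\ell m-1}$. Let $\lambda t^j$ be its lowest nonzero term.

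**Upper bound for $|\lambda|$.** For $R\ge q$, use the multiplicative norm $|\sum h_it^i|_R=\max_i|h_i|R^i$. The quotient of $H$ by $\prod_{\nu<\ell m}(1-t/\theta_\nu)$ is entire and has lowest term $\lambda t^j$. Also $|\theta_\nu|\le q$. Therefore
$$
|\lambda|\,(R/q)^{\ell m}\le|H|_R\le c_2^m\,R^{(\ell-1)m}\,|\psi|_R.\tag{7}
$$

**Lower bound for $|\lambda|$.** We have $H^{(-i)}=\beta_i\psi$, where $\beta_0=\beta$ and $\beta_{i+1}=\beta_i^{(-1)}\Theta$. Apply Cramer's rule over $\mathcal O[t]$ to the $\ell+1$ rows $\beta_0,\dots,\beta_\ell$ of length $\ell$. It gives $\gamma_i\in\mathcal O[t]$, not all zero, with
$$
\sum_{i=0}^\ell\gamma_iH^{(-i)}=0,\qquad\|\gamma_i\|\le c_3^m .
$$
After cancelling a common power of $t$, some $\gamma_i(0)$ is nonzero. The coefficient of $t^j$ then gives
$$
\sum_{i=0}^\ell\gamma_i(0)\,\lambda^{q^{-i}}=0 .
$$
Two nonzero terms of this sum, with indices $i<i'$, have equal absolute value. By (6),
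$$
|\lambda|^{\,q^{-i}-q^{-i'}}=|\gamma_{i'}(0)/\gamma_i(0)|\ge c_3^{-(\delta+1)m}.
$$
The exponent on the left is at least $q^{-\ell}$, so $|\lambda|\ge c_4^{-m}$.

**Conclusion.** Combining this bound with (7) gives
$$
1\le(c_2c_4q^\ell/R)^m\,|\psi|_R\qquad\text{for all }m\ge1 .
$$
Fix $R>c_2c_4q^\ell$ and let $m\to\infty$. The right side tends to $0$, a contradiction. $\blacksquare$
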